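# Information entropy production and the dimension of chaotic steady states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the information entropy of the tangent space distribution of a damped, periodically driven Hamiltonian system with $N$ degrees of freedom. Bag, Ray Chaudhuri and Ray obtained its production from a Fokker–Planck equation, which requires weak and short-lived fluctuations of the stability matrix. We derive the production rate $\sigma$ from the deterministic motion, with neither restriction. For $N=1$ we prove that $\sigma=(2\lambda+\gamma)\min(1,D)$ in every chaotic steady state, at almost every phase of the drive. Here $\lambda$ is the largest Lyapunov exponent, $\gamma$ the damping and $D$ the information dimension. For general $N$ we obtain the exact rate in three ranges of $D$, in almost every system of curvilinear coordinates. For example, $\sigma=(\lambda+\gamma)D$ when $D\le N$ obeys the Kaplan–Yorke formula. Two-sided bounds are given in Cartesian coordinates.

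## I. Introduction

A chaotic system can produce entropy without any reservoir. One measure of this is the contraction of phase space volume [1]. Another, known for noisy systems [2], is the positive term in the balance equation for the information entropy. Bag, Ray Chaudhuri and Ray [3] carried the second notion over to the tangent space of a deterministic system. Our aim is to find *how their entropy production is related, exactly, to the invariants of the chaotic motion*.

In Ref. [3] the stability matrix is treated as a multiplicative noise. The derivation keeps two cumulants, assumes a short correlation time and freezes the diffusion coefficients. Long correlation times are left as an open problem. Later work along this line concerns external noise [4].

The closest exact results also need external randomness. For white noise, the relative entropy formulas of Furstenberg [5] and Baxendale [6] and the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith [7] lead to the rate $d\lambda_1-\sum_i\lambda_i$ in dimension $d$. For products of independent matrices, the Furstenberg entropy is a sum of gaps between exponents weighted by dimensions [8–10]. These arguments rest on independent increments, which a deterministic stability matrix does not have.

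We use instead the fact that the entropy produced is the information that the tangent vector carries about the orbit. This information can be bounded from both sides by geometric arguments, with no assumption on the decay of correlations. The white noise rate turns out to be an upper limit, and the dimension of the steady state governs whether it is reached.

Section II describes the dynamics. Section III gives the entropy balance and the upper bounds, and Sec. IV the lower bounds and the exact rates for general $N$. Section V solves the case of one degree of freedom, including the double well of Ref. [3]. Conclusions follow in Sec. VI.

## II. Tangent space description of dissipative chaotic dynamics

After scaling the masses to unity, the equations of motion are

$$\dot q=p,\qquad \dot p=-\nabla V(q,t)-\gamma p,\qquad q\in\mathbb R^N,\quad\gamma\ge0. \tag{1}$$

The potential is real analytic and has period 1 in $t$. We put $d=2N$ and $z=(q,p)$. The solution is $z_t=\Phi_t(z)$, and $f=\Phi_1$ is the stroboscopic map. A tangent vector $X_t=A_t(z)X_0$, with $A_t=\partial\Phi_t$, obeys

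$$\dot X=J(t)X,\qquad J=\begin{pmatrix}0&1\\-V''(q_t,t)&-\gamma\end{pmatrix}. \tag{2}$$

For the symplectic form $\omega$ this gives

$$\omega(A_tX,A_tX')=e^{-\gamma t}\omega(X,X'),\qquad \det A_t=e^{-N\gamma t}. \tag{3}$$

A *steady state* is an ergodic $f$-invariant probability measure $\mu$ with compact support. Its Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$ satisfy $\lambda_i+\lambda_{d+1-i}=-\gamma$ [11]. We call it chaotic if $\lambda\equiv\lambda_1>0$, and assume this throughout. Let $u$ be the number of positive exponents and $h$ the Kolmogorov entropy.

Let $\Lambda(x)$, $0\le x\le d$, interpolate linearly the sums $\Lambda(k)=\lambda_1+\dots+\lambda_k$. Its largest zero is the Lyapunov (Kaplan–Yorke) dimension $D_L$. The results will be expressed through

$$\Psi(x)=(\lambda+\gamma)x+\Lambda(x). \tag{4}$$

The slopes of $\Psi$ are $a_i=\lambda+\gamma+\lambda_i=\lambda-\lambda_{d+1-i}$, and they decrease to $a_d=0$. With $y^+=\max(y,0)$ we therefore have

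$$\Psi(x)=\min_{\rho\ge0}\Big[x\rho+\sum_i(a_i-\rho)^+\Big], \tag{5}$$

where the minimum is at $\rho=a_k$ for $k-1\le x\le k$. Note that $\Psi(D_L)=(\lambda+\gamma)D_L$, and that $\Psi(x)=N(2\lambda+\gamma)$ for $x\ge d-1$.

We need three groups of standard results. They apply here because the vector field can be cut off far from the support of $\mu$.

First, let $\pi_\chi(\tau)$ be the Oseledets projection at $z_\tau$ for the exponent $\chi$. Given $\varepsilon>0$, let $G_t$ be the set of $z$ such that

$$\|\pi_\chi(\tau')A_{\tau'}A_\tau^{-1}\|\le e^{\chi(\tau'-\tau)+\varepsilon t}\quad\text{for all }\chi\text{ and }0\le\tau\le\tau'\le t, \tag{6}$$

and such that the singular values of $A_t$ are within a factor $e^{\varepsilon t}$ of the numbers $e^{\lambda_it}$. Then $\mu(G_t)\to1$ [12].

Second, $\mu$ has dimension $D$ if $\ln\mu(B(z,r))/\ln r\to D$ almost everywhere as $r\to0$. We assume this wherever $D$ appears. A grid of mesh $r$ then has entropy $(D+o(1))\ln(1/r)$ [13], and $D\le D_L$ [14]. For $\alpha<D$, Egorov's theorem gives sets $Z$ of measure arbitrarily close to 1 with

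$$\mu(Z\cap B(z,r))\le Cr^\alpha\quad\text{for all }z,r. \tag{7}$$

The dimension always exists when no exponent vanishes [15,16]. In that case there are numbers $\delta_i\in[0,1]$ with

$$D=\sum_i\delta_i,\qquad h=\sum_{i\le u}\lambda_i\delta_i=\sum_{i>u}|\lambda_i|\delta_i. \tag{8}$$

Third, almost every point lies on an analytic unstable manifold of dimension $u$ [17]. If $c$ parametrizes a compact piece of it, the maps $f^{-n}\circ c$, $n\ge0$, are bounded in $C^2$. Indeed, in Lyapunov charts [12] they are compositions of uniform contractions whose second derivatives grow at an arbitrarily small exponential rate, and the chain rule gives the bound. The state is of Sinai–Ruelle–Bowen (SRB) type if its conditional measures on unstable manifolds have densities. These densities are then positive, the manifolds lie in the support of $\mu$, and $h=\Lambda(u)$ [15].

Below, $C$ denotes constants independent of $t$. The constants implied in $O(\varepsilon)$ are also independent of $\varepsilon$.

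## III. Information entropy balance: entropy production

### A. The balance equation

Let $z$ have the distribution $\mu$. Let $X_0$ be independent of $z$, with a bounded density $\phi$ and $\langle\ln(1+|X_0|)\rangle<\infty$. The averaged tangent space density and its entropy are

$$P(X,t)=e^{N\gamma t}\int\phi(A_t^{-1}X)\,d\mu,\qquad S(t)=-\int P\ln P\,dX. \tag{9}$$

Write $S[\,\cdot\,]$ for the entropy of a random variable and $I$ for mutual information. By Eq. (3), $S[X_t|z]=S(0)-N\gamma t$. Hence

$$S(t)=S(0)-N\gamma t+\Pi(t),\qquad \Pi(t)=I(X_t;z)\ge0. \tag{10}$$

The flux $-N\gamma$ is the first term of Eq. (24) of Ref. [3]. Thus $\Pi$ is the accumulated production, whose rate is approximated there by the diffusion term.

The entropy depends on the phase space coordinates. We therefore also consider the curvilinear coordinates $z+\frac12Q(z,z)$. Here $Q$ is a symmetric bilinear map with $\|Q(z,\cdot)\|<\frac12$ on a fixed ball containing the motion. The tangent vector becomes $Y_t=X_t+Q(z_t,X_t)$, and Eq. (10) holds up to a bounded term with $\Pi=I(Y_t;z)$. The Cartesian case is $Q=0$.

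For a phase $s\in[0,1]$ of the drive, let $\sigma^-(s)$ and $\sigma^+(s)$ be the lower and upper limits of $\Pi(t)/t$ along $t=n+s$, $n\to\infty$. When they agree we write $\sigma$.

### B. Upper bounds

The following bounds hold for every $Q$ and along all real $t\to\infty$.

Suppose that $\kappa$ is a discrete function of $z$, and that $Y_t\in|X_0|\,\mathcal E_\kappa$ for a symmetric convex body $\mathcal E_\kappa$. Let $\|\cdot\|_{\mathcal E}$ be the norm with unit ball $\mathcal E$. Then $(1+\|Y\|_{\mathcal E})^{-d-1}/\mathrm{vol}\,\mathcal E$ is a probability density, and the Gibbs inequality gives

$$S[Y_t]\le S[\kappa]+\langle\ln\mathrm{vol}\,\mathcal E_\kappa\rangle+C. \tag{11}$$

Outside $G_t$ we may always use a ball of radius $e^{Ct}$. This adds one value to $\kappa$ and costs $o(t)$. On $G_t$ the simplest choice is a ball of radius $Ce^{(\lambda+\varepsilon)t}$. Letting $\varepsilon\to0$, we get

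$$\sigma^+\le d\lambda+N\gamma=N(2\lambda+\gamma). \tag{12}$$

This is the white noise rate of Sec. I.

To improve on it, fix $\rho\ge\beta>0$. Suppose that any two orbits with the same label $\kappa$ satisfy

$$|z_\tau-z'_\tau|\le Ce^{-(\rho-\beta)t-\beta\tau},\qquad0\le\tau\le t. \tag{13}$$

For each label that occurs in $G_t$, choose a representative $z'\in G_t$ and mark its quantities by a prime. For $z\in G_t$ with that label,

$$A_t-A'_t=\int_0^tA'_tA_\tau'^{-1}\,[J(\tau)-J'(\tau)]\,A_\tau\,d\tau.$$

Apply $\pi'_\chi(t)$. By Eqs. (6) and (13), the integrand then has norm at most

$$C\exp[\chi(t-\tau)-(\rho-\beta)t-\beta\tau+\lambda\tau+2\varepsilon t].$$

The exponent is linear in $\tau$. Apart from $2\varepsilon t$, it is at most $\chi t$ at $\tau=0$ and equals $(\lambda-\rho)t$ at $\tau=t$. Therefore

$$|\pi'_\chi X_t|\le Ce^{[\max(\chi,\lambda-\rho)+3\varepsilon]t}|X_0|\quad\text{for all }\chi. \tag{14}$$

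The vector $[1+Q(z'_t,\cdot)]^{-1}Y_t$ differs from $X_t$ by at most $Ce^{(\lambda-\rho+\varepsilon)t}|X_0|$, so it obeys the same inequalities. These define a body of volume at most $C\exp[t\sum_i\max(\lambda_i,\lambda-\rho)+3d\varepsilon t]$. We insert this in Eq. (11) and subtract $S[Y_t|z]=t\sum_i\lambda_i+O(1)$. The result is

$$\Pi(t)\le S[\kappa]+t\sum_i(a_i-\rho)^++o(t). \tag{15}$$

The label is constructed by the covering method of Douady and Oesterlé [18] and Ledrappier [14]. Fix an integer $m$. For $0\le j\le t/m$, let $\kappa_j$ be the cube containing $z_{jm}$ in a grid of mesh $r_j=e^{-(\rho-\beta)t-\beta jm}$. The list $\kappa=(\kappa_j)$ has property (13).

For all but a bounded number of indices $j$, the mesh is so small that $f^m$ differs on a cube from its linearization by less than $r_{j+1}$. The image of that cube then meets at most $C_d\prod_i\max(1,s_ie^{\beta m})$ cubes of the next grid. Here the $s_i$ are the singular values of $\partial f^m$ at any point of the cube, and $C_d$ depends only on $d$. Hence, as $m\to\infty$,

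$$S[\kappa_{j+1}|\kappa_j]\le\ln C_d+\sum_i\langle(\ln s_i+\beta m)^+\rangle=m\sum_i(\lambda_i+\beta)^++o(m).$$

The remaining indices cost $O(1)$, and the first cube costs $D(\rho-\beta)t+o(t)$. Alternatively we may start from the last cube, which costs $D\rho t+o(t)$, and use $f^{-m}$. Letting $t\to\infty$ and then $m\to\infty$ gives the two bounds

$$\sigma^+\le\sum_i(a_i-\rho)^++D(\rho-\beta)+\sum_i(\lambda_i+\beta)^+, \tag{16}$$

$$\sigma^+\le\sum_i(a_i-\rho)^++D\rho+\sum_i(-\lambda_i-\beta)^+. \tag{17}$$

The last sum in Eq. (17) vanishes for $\beta=\rho\ge\lambda+\gamma$. The choices $\rho=\lambda+\gamma$ and $\rho=a_k$ with $k\le u$ give

$$\sigma^+\le(\lambda+\gamma)D+\Lambda(u),\qquad\text{and}\qquad\sigma^+\le\Psi(D)\quad\text{if }D\le u. \tag{18}$$

Next let $D_L\le N$ and $k=\lceil D_L\rceil$. By the pairing of exponents, $-\gamma/2\le\lambda_k<0$. We may thus take $\beta=|\lambda_k|$ and $\rho=a_k\ge\beta$ in Eq. (16). Its last sum then equals $\beta D_L$. Since $D\le D_L$, Eq. (5) yields

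$$\sigma^+\le\Psi(D_L)=(\lambda+\gamma)D_L\quad\text{if }D_L\le N. \tag{19}$$

## IV. Lower bounds and the exact rate of production

### A. Curvilinear coordinates

We adapt the energy method for typical projections of a measure [19,20]. We may assume $D>0$, since $\Pi\ge0=\Psi(0)$.

Fix the phase $s$ and a number $0<\alpha<D$, and put $x=e^{-\lambda t}X_t$ and $w=z_t$. The distribution of $w$ does not depend on $n$. Choose a set $Z$ for it as in Eq. (7). Let $\Gamma$ be the event

$$z\in G_t,\qquad w\in Z,\qquad|X_0|\le r_0,\qquad|x|\ge e^{-2\varepsilon t}.$$

For $z\in G_t$, the last condition fails only when $X_0$ lies in a slab of width $2e^{-\varepsilon t}$. Given $\eta>0$, we can therefore choose $Z$ and $r_0$ so that $\Gamma$ has probability at least $1-\eta$ for large $t$.

Take an independent copy $(w',x',\Gamma')$ and put $\Delta=|w-w'|+|x-x'|$. For given $x$ and $z'\in G_t$, the condition $|x-x'|\le r$ confines $X_0'$ to a box with sides $2re^{(a_i+\varepsilon)t}$. Thus

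$$\mathrm{Prob}(\Gamma,\Gamma',\Delta\le r)\le Cr^\alpha\prod_i\min\big(1,re^{(a_i+\varepsilon)t}\big).$$

Summing over the scales $r=e^{-j}$ gives

$$\langle1_\Gamma1_{\Gamma'}\Delta^{-d}\rangle\le C\sum_{j\ge0}\exp\Big[-\alpha j+\sum_i\min\big(j,(a_i+\varepsilon)t\big)\Big]\le Ct\,e^{[\Psi(d)-\Psi(\alpha)+d\varepsilon]t}. \tag{20}$$

In the last step we used Eq. (5) with $\rho=j/t$, and the geometric decay of the terms with $j>(a_1+\varepsilon)t$.

Now consider $Y=Lx+Q(w,x)$, where $\|L-1\|<\frac12$ and $L^{-1}Q$ satisfies the condition of Sec. III A. These parameters fill a bounded open set. Each component of $Y-Y'$ is a linear form in its own row of $(L,Q)$. Its coefficients are $x-x'$ and the symmetrized tensor

$$w\odot x-w'\odot x'=(w-w')\odot x+w'\odot(x-x').$$

Since $w'$ is bounded and $|v\odot x|\ge|v||x|/\sqrt2$, this form has norm at least $e^{-2\varepsilon t}\Delta/C$ on $\Gamma$. The parameters with $|Y-Y'|\le\delta$ therefore fill a volume of at most $C(\delta e^{2\varepsilon t}/\Delta)^d$.

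Let $P_\Gamma$ be the unnormalized density of $Y$ on $\Gamma$. The integral $\int P_\Gamma^2\,dY$ is the limit, as $\delta\to0$, of $\mathrm{Prob}(\Gamma,\Gamma',|Y-Y'|\le\delta)$ divided by the volume of a $\delta$-ball. By Fatou's lemma, its integral over $(L,Q)$ is at most $Ce^{2d\varepsilon t}$ times the quantity (20). Markov's inequality and the Borel–Cantelli lemma then show that, for almost every $(L,Q)$ and all large $n$,

$$\int P_\Gamma^2\,dY\le e^{[\Psi(d)-\Psi(\alpha)+O(\varepsilon)]t}.$$

By Jensen's inequality, the entropy of $Y$ given $\Gamma$ is at least $[\Psi(\alpha)-\Psi(d)-O(\varepsilon)]t-C$. On the complement of $\Gamma$ we use only the bound $Ce^{\Psi(d)t}$ for the density of $Y$, which follows from $\det(e^{-\lambda t}A_t)=e^{-\Psi(d)t}$. Conditioning lowers entropy, and $S[Y|z]=-\Psi(d)t+O(1)$. Hence

$$I(Y;z)\ge(1-\eta)[\Psi(\alpha)-O(\varepsilon)]t-C.$$

The map $Y\mapsto e^{\lambda t}L^{-1}Y$ does not change this information, so $L$ can be removed by Fubini's theorem. Letting $\varepsilon,\eta\to0$ and $\alpha\to D$ along sequences, we obtain

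$$\sigma^-(s)\ge\Psi(D)\quad\text{for almost every }Q. \tag{21}$$

Comparison with Eqs. (18), (19) and (12) gives our main result for general $N$. *For each chaotic steady state of dimension $D$, each phase and almost every $Q$,*

$$\boxed{\;\sigma=\begin{cases}(\lambda+\gamma)D+\Lambda(D)&\text{if }D\le u,\\(\lambda+\gamma)D&\text{if }D=D_L\le N,\\N(2\lambda+\gamma)&\text{if }D\ge2N-1.\end{cases}\;} \tag{22}$$

The last case can be recognized from the exponents. In an SRB state with $\lambda_N>0$, Eq. (8) gives $\delta_i=1$ for $i\le N$ and $\sum_{i>N}|\lambda_i|(1-\delta_i)=N\gamma$. Hence $2N-D\le N\gamma/(\lambda_N+\gamma)$. The last line of Eq. (22) thus covers every such state with $(N-1)\gamma\le\lambda_N$.

### B. Cartesian coordinates

We now take $Q=0$ and let $\mu$ be an SRB state. The curvature of its unstable manifolds will replace that of the coordinates.

We use the following form of the data processing inequality. Let $\mathcal G$ be a set of input–output pairs of probability $p_{\mathcal G}$. Suppose that for every output the compatible inputs have probability at most $\eta\le1$. Then

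$$I(\text{input};\text{output})\ge p_{\mathcal G}\ln(1/\eta)-\ln2. \tag{23}$$

As the input we use $\zeta=f^nz$, which also has the distribution $\mu$. This distribution is a mixture of measures, each having a density on a piece $\zeta=c(y)$, $y\in[0,1]^u$, of an unstable manifold. Mutual information is concave in the input distribution. By Fatou's lemma it is therefore enough to bound the rate for one such measure. Put $c_\tau=\Phi_\tau\circ c$.

Call the phase $s$ *regular* if, at almost every $\zeta=c(y)$, some vector $e$ in the Oseledets space of $\lambda$ satisfies

$$\det\big[\omega(A_s(\zeta)e,\partial_i\partial_jc_s(y))\big]_{i,j\le u}\ne0. \tag{24}$$

Running Eq. (3) backward in time shows that $\omega$ vanishes on the unstable tangent space. The condition is thus independent of the parametrization.

Let $t=n+s\to\infty$, where $s$ may vary but tends to a regular phase. Put $x=e^{-\lambda t}X_t$ and $F_x=\omega(x,c_s(\cdot))$. Let $\mathcal G$ consist of the pairs $(y,x)$ with these properties:

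(a) Both $|x|$ and the input density at $y$ are at most $e^{\varepsilon t}$.

(b) The singular values of $\partial c_{-n}(y)$ are within a factor $e^{\varepsilon t}$ of $e^{-\lambda_it}$, $i\le u$.

(c) For all $v$, $|\nabla F_x(y)\cdot v|\le e^{-(\lambda+\gamma-\varepsilon)t}|\partial c_{-n}(y)v|$.

(d) The Hessian satisfies $|\det\partial^2F_x(y)|\ge e^{-\varepsilon t}$.

We first show that $p_{\mathcal G}\to1$. For (a) and (b) this follows from Oseledets' theorem. For (c) it follows from Eq. (3), which gives

$$\nabla F_x(y)\cdot v=e^{-(\lambda+\gamma)t}\,\omega(X_0,\partial c_{-n}(y)v).$$

The determinant in (d) is a homogeneous polynomial of degree $u$ in $X_0$. At the vector $e^{\lambda t}\partial f^{-n}(\zeta)e$, whose length is $e^{o(t)}$, it equals the determinant (24), which stays away from zero. Its maximum on the unit ball is therefore at least $e^{-o(t)}$. The polynomials of degree $u$ with maximum 1 form a compact set, and each vanishes only on a null set. The probability that such a polynomial is smaller than $\delta$ in modulus thus tends to zero with $\delta$, uniformly in the polynomial. This settles (d).

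Now fix $x$, and divide the unit cube into cubes of side about $e^{-(u+2)\varepsilon t}$. Suppose that one of them contains $y_0$ with $(y_0,x)\in\mathcal G$. By (a) and (d), the least singular value of $\partial^2F_x(y_0)$ is at least $e^{-u\varepsilon t}/C$. The Hessian varies over this cube by at most $Ce^{-(u+1)\varepsilon t}$. On the cube, therefore,

$$|y-y'|\le Ce^{u\varepsilon t}|\nabla F_x(y)-\nabla F_x(y')|. \tag{25}$$

Let $y$ be another point of the cube with $(y,x)\in\mathcal G$. For small $\varepsilon$, properties (b) and (c) and Eq. (25) give

$$|y-y_0|\le e^{-[\lambda+\gamma+\lambda_u-O(\varepsilon)]t}\le e^{-(\lambda+2\varepsilon)t}.$$

The $C^2$ bound of Sec. II and property (b) then imply $|\partial c_{-n}(y)v|\le2|\partial c_{-n}(y_0)v|$ for all $v$. By (c), all these gradients $\nabla F_x(y)$ lie in a single ellipsoid with semiaxes at most $2e^{-(a_i-2\varepsilon)t}$, $i\le u$.

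By Eq. (25), the inputs compatible with $x$, in all cubes together, have probability at most $e^{-[\Psi(u)-O(\varepsilon)]t}$. Equation (23) now gives

$$\liminf\Pi(t)/t\ge\Psi(u)=h+(\lambda+\gamma)u. \tag{26}$$

Together with Eq. (18), this shows that *in Cartesian coordinates, at every regular phase of an SRB state,*

$$h+(\lambda+\gamma)u\le\sigma^-\le\sigma^+\le h+(\lambda+\gamma)D. \tag{27}$$

Appendix A shows that regularity is typical. After almost every perturbation of $V$ from a fixed finite-dimensional family, almost every phase of every SRB state is regular.

## V. Applications

For $N=1$ neither a change of coordinates nor a perturbation is needed. The exponents are $\lambda$ and $-\lambda-\gamma$, so $D$ exists and equals $h/\lambda+h/(\lambda+\gamma)$. Equations (12) and (18) give

$$\sigma^+\le(2\lambda+\gamma)\min(1,D). \tag{28}$$

### A. Entropy production in an arbitrary steady state

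For the converse we may assume $D>0$. Let $e$ be a unit vector along the unstable direction at $z_t$. By Eq. (3),

$$|\omega(X_t,e)|=e^{-\gamma t}|\omega(X_0,A_t^{-1}e)|.$$

With probability tending to 1, this is at most $e^{-(\lambda+\gamma-\varepsilon)t}$ while $|X_t|\ge e^{(\lambda-\varepsilon)t}$. The angle between the lines of $X_t$ and $e$ is then at most $r=2e^{-(2\lambda+\gamma-2\varepsilon)t}$.

Let $\nu_s$ be the distribution of the unstable direction at phase $s$. Appendix B shows that, for almost every $s$, its lower pointwise dimension is at least $\min(1,D)$ almost everywhere. For $\alpha<\min(1,D)$ we can thus restrict $\nu_s$ to a set of nearly full measure on which arcs of radius $r$ have mass at most $Cr^\alpha$.

Let $\mathcal G$ consist of the pairs $(z,X_t)$ for which $e$ belongs to this set and the angle is at most $r$. Equation (23), with $\eta=Cr^\alpha$, gives $\sigma^-\ge\alpha(2\lambda+\gamma)$. With Eq. (28), we conclude that *for every analytic potential, every chaotic steady state and almost every phase, in Cartesian coordinates,*

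$$\boxed{\;\sigma=(2\lambda+\gamma)\min\Big\{1,\ \frac h\lambda+\frac h{\lambda+\gamma}\Big\}.\;} \tag{29}$$

### B. Entropy production in an SRB state

In an SRB state there are no exceptional phases. For $N=1$, condition (24) says that the unstable curve, transported to phase $s$, has nonzero curvature.

Suppose that the curvature vanishes on a set of positive measure. The curves are analytic and their conditional measures have densities. The entire transported curve through $\zeta$ is therefore straight for a set of $\zeta$ of positive measure.

By Poincaré recurrence, almost every such $\zeta$ returns to this set at infinitely many times $n$. At these times $\Phi_{n+s}$ maps a fixed unstable arc through $\zeta$ one-to-one onto a straight segment in a bounded region. The length of the image is thus bounded. But a subset of the arc of positive length is stretched exponentially, so the length diverges by Fatou's lemma. This is a contradiction.

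Every phase is therefore regular. Any sequence of times has a subsequence whose phases converge, so Eqs. (12), (26) and (10) give, *along all real times,*

$$\lim_{t\to\infty}\frac{\Pi(t)}t=2\lambda+\gamma=2h+\gamma,\qquad\lim_{t\to\infty}\frac{S(t)}t=2h. \tag{30}$$

The same limits hold if the initial phase of the drive is uniformly random, as in a time average. The lower bound follows from concavity and Fatou's lemma, and the proof of Eq. (12) is unchanged.

### C. The driven double well

Equations (29) and (30) apply at all parameter values to the example of Ref. [3],

$$V=aq^4-bq^2+gq\cos\Omega t.$$

The result found there, Eq. (58) of that paper, can be written $\gamma+\bar\lambda$, where $\bar\lambda$ is the largest eigenvalue of the Fokker–Planck drift matrix. It refers to a stationary density obtained with frozen diffusion coefficients.

The exact density has no stationary limit, because $|X_t|\to\infty$ almost surely. It is the rate of production that settles, and in an SRB state its value is $\gamma+2\lambda$. If an additional periodic potential takes the system from one SRB state to another, the rate changes by exactly twice the change in $\lambda$.

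The dependence on dimension in Eq. (29) does occur in this model. For weak damping and suitable forcing it has horseshoes [21]. These carry ergodic measures of arbitrarily small positive entropy, with $\lambda$ bounded away from zero. For them $0<D<1$, so the production is positive but below the white noise rate.

The same states show why some coordinates must be excluded in Eq. (22) when $N\ge2$. Take such a state, with exponent $\lambda'$. Add an uncoupled inverted harmonic oscillator at rest, with exponent $\lambda>\lambda'$, and let $\phi$ be a product. The added oscillator contributes nothing to $\Pi$ at $Q=0$. The Cartesian rate is then $(2\lambda'+\gamma)D$, whereas almost every $Q$ gives $(2\lambda+\gamma)D$.

## VI. Conclusions

We have obtained the information entropy production in the tangent space directly from the deterministic equations of motion. No assumption was made on the strength or the correlation time of the fluctuations. The results are as follows.

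(i) For one degree of freedom, Eq. (29) gives the rate in every chaotic steady state, at almost every phase. In an SRB state it is $2h+\gamma$ at all phases.

(ii) For $N$ degrees of freedom, the rate is at least $(\lambda+\gamma)D+\Lambda(D)$ in almost every system of quadratic coordinates. Equality holds in the three cases of Eq. (22).

(iii) The white noise rate $N(2\lambda+\gamma)$ is never exceeded. In Cartesian coordinates, the rate in an SRB state of a typical potential obeys the bounds (27) at almost every phase.

For $N\ge2$ we have not determined the exact Cartesian rate in general, nor the rate outside the cases of Eq. (22). The equality $D=D_L$ in the second case is a hypothesis. The existence of an SRB state at given parameter values is a separate problem, and Eq. (29) does not depend on it.

## Appendix A: Regular phases for typical potentials

Let $\mathcal W$ be the space of polynomials of degree at most 3 in $q$ whose coefficients are trigonometric polynomials in $t$ of a sufficiently large degree, depending only on $N$. Fix $V_0$. We show that for almost every $W\in\mathcal W$, almost every phase of every SRB state of $V=V_0+W$ is regular.

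Take $e\ne0$ as in Eq. (24). Let $\xi(t)$ and the $N\times u$ matrix $\Xi(t)$ be the position parts of $A_t(\zeta)e$ and $\partial c_t$. Put $R(t)=e^{\gamma t}\omega(A_te,\partial^2c_t)$. The first and second variations of Eq. (1) give

$$\dot R=-e^{\gamma t}V'''(\xi,\Xi\,\cdot\,,\Xi\,\cdot\,). \tag{A1}$$

Thus $\det R$ is analytic in $t$. By Fubini's theorem it suffices to exclude $\det R\equiv0$.

Since $\omega$ vanishes on the unstable space, $\dot\Xi(0)$ maps $\ker\Xi(0)$ injectively into the orthogonal complement of the range of $\Xi(0)$. Hence $\Xi(t_0)$ has rank $u$ for small $t_0\ne0$. It follows that $\xi(t_0)\ne0$, because $e$ is a nonzero unstable vector.

Now regard Eqs. (1), (2) and (A1) as one system with arbitrary initial data $(t_0,q,p,\xi,\dot\xi,\Xi,\dot\Xi,R)$. We require only that $\xi\ne0$, that $\Xi$ has rank $u$ and that $R$ is symmetric. These data form an open set of some dimension $k$. Put $\ell=u(k+1)$. Let $\mathcal T$ send the data and $W$ to the Taylor polynomial of $R$ at $t_0$ of degree $\ell-1$.

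The analytic map $\mathcal T$ is a submersion. Its constant term can be varied freely. For the other terms, let $U(t)$ be any symmetric matrix polynomial. Near $t_0$ there is an analytic symmetric trilinear form $T(t)$ with $-e^{\gamma t}T(\xi,\Xi\,\cdot\,,\Xi\,\cdot\,)=U$. This is because $\Xi$ is injective and $T\mapsto T(\xi,\cdot,\cdot)$ maps onto the symmetric bilinear forms.

In the polynomial $\frac16T(t)(q-q_t,q-q_t,q-q_t)$, replace each coefficient by a trigonometric polynomial that agrees with it to order $\ell$ at $t_0$. Adding the result to $W$ leaves $q_t$, $\xi$ and $\Xi$ unchanged to that order, and adds $U$ to $\dot R$. This proves the submersion property.

Let $\mathcal Z$ be the algebraic set of Taylor polynomials with $\det R=O((t-t_0)^\ell)$. A symmetric matrix polynomial $R$ has analytic eigenvalues $\varrho_i(t)$, by Rellich's theorem. Suppose that $R+g1\in\mathcal Z$ for a scalar polynomial $g$ of degree at most $k$. Then one of the $u$ factors $\varrho_i+g$ is $O((t-t_0)^{k+1})$, which leaves at most $u$ choices of $g$.

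Thus $\mathcal Z$ meets every translate of a $(k+1)$-dimensional subspace in a finite set, and has codimension at least $k+1$. It follows that $\mathcal T^{-1}\mathcal Z$ is a countable union of manifolds of dimension less than $\dim\mathcal W$. Its projection to $\mathcal W$ is a null set. Outside this set no solution has $\det R\equiv0$.

## Appendix B: The dimension of the unstable directions

We use a theorem of Pramanik, Yang and Zahl (Theorem 1.7 of Ref. [22] and the first remark after it). The idea of applying such estimates to projections is due to Käenmäki, Orponen and Venieri [23].

Let $\mathcal I$ be a compact interval. Let $\mathcal F\subset C^2(\mathcal I)$ be bounded and doubling as a metric space, and suppose that

$$|\theta-\tilde\theta|+|\dot\theta-\dot{\tilde\theta}|+|\ddot\theta-\ddot{\tilde\theta}|\ge C^{-1}\|\theta-\tilde\theta\|_{C^2} \tag{B1}$$

on $\mathcal I$ for all $\theta,\tilde\theta\in\mathcal F$. Let $\delta$ be sufficiently small, given $\varepsilon$. Suppose that a finite set $F\subset\mathcal F$ has at most $\delta^{-\varepsilon}r/\delta$ members in each ball of radius $r\ge\delta$. The theorem states that

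$$\int_{\mathcal I}\int_{\mathbb R}\Big(\sum_{\theta\in F}1_{|y-\theta(s)|\le\delta}\Big)^{3/2}dy\,ds\le\delta^{1-O(\varepsilon)}\,\#F. \tag{B2}$$

Let $N=1$ and $D>0$. The slope $\theta(s)$ of the unstable direction along an orbit satisfies

$$\dot\theta=-V''(q_s,s)-\gamma\theta-\theta^2,$$

and is infinite only at isolated times. Differentiating once more shows that the map $(q,p,\theta)\mapsto(\theta,\dot\theta,\ddot\theta)$ has Jacobian $\pm(V''')^2$.

This Jacobian is nonzero for almost every $(z,s)$. To see this, note first that $V'''\not\equiv0$, since an affine map has zero entropy on compact invariant sets. Choose two close times at which $V'''$ does not vanish identically in $q$. At each of them it has finitely many zeros in the range of the motion, and the positions at the two times determine the orbit. Only finitely many orbits can therefore have $V'''(q_s,s)\equiv0$. They have measure zero because $D>0$. On every other orbit the zeros are isolated, by analyticity.

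Near a point where the slope is finite and the Jacobian is nonzero, take a small ball of initial data $(q,p,\theta)$ and a short time interval $\mathcal I$. By the inverse function theorem, both sides of Eq. (B1) are comparable to the distance between the initial data. The resulting slopes thus form a family $\mathcal F$ of the required kind. Countably many such families cover almost all pairs $(z,s)$.

Fix $0<\alpha<\min(1,D)$. Restrict $\mu$ to the points of a set (7) whose data belong to one of these balls, and normalize. We obtain a probability measure $m$ on $\mathcal F$ for which balls of radius $r$ have mass at most $Cr^\alpha$. Let $m_s$ be the corresponding distribution of $\theta(s)$.

Draw $M=\lfloor\delta^{-\alpha}\rfloor$ functions independently from $m$. A ball of radius $r\ge\delta$ contains on average at most $Cr/\delta$ of them. Apply Chernoff's bound to the balls of dyadic radius centered on a $\delta$-net, whose number is polynomial in $1/\delta$. For small $\delta$, the hypothesis of Eq. (B2) then holds except with probability $\delta^{10}$. The exceptional event contributes at most $C\delta^{10}M^{3/2}$ to the mean of the integral.

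We average Eq. (B2), use Jensen's inequality and divide by $M^{3/2}$:

$$\int_{\mathcal I}\int m_s(B(y,\delta))^{3/2}\,dy\,ds\le C\delta^{1+\alpha/2-O(\varepsilon)}.$$

The inner integral is at least $\delta\int m_s(B(\theta,\delta/2))^{1/2}\,dm_s(\theta)$. Hence

$$\int_{\mathcal I}\int m_s(B(\theta,\delta/2))^{1/2}\,dm_s(\theta)\,ds\le C\delta^{\alpha/2-O(\varepsilon)}.$$

Apply Markov's inequality and the Borel–Cantelli lemma along $\delta=2^{-j}$, and let $\varepsilon\to0$. For almost every $s$, the lower pointwise dimension of $m_s$ is at least $\alpha$ almost everywhere. Equivalently, $m_s$ gives no mass to sets of Hausdorff dimension less than $\alpha$.

For almost every $s$, the countably many restrictions exhaust $\mu$, so $\nu_s$ has the same property. Letting $\alpha\to\min(1,D)$ proves the statement used in Sec. V A.
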